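# The exact trade-off among all error thresholds in parameter modulation over the Gaussian channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merhav found the best exponent of the probability that the estimation error exceeds one prescribed threshold $e^{-RT}$, when a parameter is sent over the infinite-bandwidth Gaussian channel. He asked whether one system can be optimal at all thresholds. We determine exactly which exponent profiles $R\mapsto F(R)$ a single system can achieve. No system is optimal at two values of $R\in(0,C)$, and matching the optimal exponents at all of them costs exactly $2+\pi/4$ times the power. We also obtain the optimal exponent of the $\alpha$-th error moment for every $\alpha>0$ in every dimension. For a scalar parameter this was known for $\alpha\ge2$ (Burnashev, 1985).

## 1. Introduction

### 1.1 Setting

A parameter $\Theta$ is uniform on $[0,1)^d$, with $d$ fixed. A *system* consists of a measurable modulator $\theta\mapsto x(\theta)\in L^2[0,T]$ and an estimator $\hat\Theta$ that observes $x(\Theta)$ in white Gaussian noise. There is no feedback and no bandwidth limit.

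We scale the noise to have unit variance in every direction. Power $S$ and noise density $N_0/2$ then give the constraint
$$\tfrac12\|x(\theta)\|^2\le CT,\qquad C=S/N_0 .$$
Logarithms are natural. The reliability function of the channel is
$$E(R)=\begin{cases}C/2-R,&0<R\le C/4,\\ (\sqrt C-\sqrt R)^2,&C/4\le R\le C,\\ 0,&R\ge C.\end{cases}$$

### 1.2 Previous results

**One threshold.** Merhav [1] proved that, for each fixed $R>0$, the best exponent of $\Pr\{\|\hat\Theta-\Theta\|_\infty>e^{-RT/d}\}$ is $E(R)$. His system depends on $R$. At the end of Section 2 of [1], he asks whether a threshold-independent system can be optimal throughout the range of interest. For a single set of messages, the optimum is now known even at finite energy, by Mulgund's proof of the weak simplex conjecture [2]. Neither result describes the trade-off between thresholds.

**Moments.** Let $d=1$. Improving on Cohn [3], Burnashev [4, 5] proved that the best exponent of $\mathbb E|\hat\Theta-\Theta|^\alpha$ is $\alpha C/(2(1+\alpha))$ for $\alpha\ge2$. This already closes the mean-square gap discussed in [1].

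For $\alpha<2$, Burnashev's converse leaves a gap. Weinberger and Merhav [6, Section II] quote it as the best known, and I know of no later improvement. At $\alpha=1$, the known bounds on the exponent are $0.25\,C$ and approximately $0.281\,C$. For $d\ge2$, I know of no exact result for the mean-square error.

**Unequal error protection.** Borade, Nakiboğlu and Zheng [7] treat discrete memoryless channels at total rates approaching capacity. Nakiboğlu, Gorantla, Zheng and Coleman [8] find the bit-wise exponent region for variable-length codes with feedback. Achievable exponents for superposition codes without feedback appear, for example, in [9].

### 1.3 New results

A *profile* is a bounded nonincreasing function $F:(0,\infty)\to[0,\infty)$ that is not identically zero. It is *achievable* if one family of systems, indexed by $T$ alone, satisfies
$$\Pr\{\|\hat\Theta-\Theta\|_\infty>e^{-RT/d}\}\le e^{-TF(R)+o(T)}\qquad\text{for every }R>0. \tag{1}$$
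Define
$$R_F=\sup\{R:F(R)>0\},\qquad \gamma_F(s)=\inf_{R>0}\,[F(R)+sR],$$
$$\Lambda(F)=R_F+2F(0+)+\int_0^1\frac{\gamma_F(\rho^2)}{\rho^2}\,d\rho . \tag{2}$$

**Theorem 1.** *A profile $F$ is achievable if and only if $\Lambda(F)\le C$.*

*The direct part holds uniformly in $\theta$, with signals of constant energy. The converse holds even if only the average energy is constrained, $\frac12\mathbb E\|x(\Theta)\|^2\le CT$, and even if (1) holds only along a sequence $T\to\infty$.*

For $r,e>0$, put
$$\Psi(r,e)=r+2e+\int_0^1\frac{\min(e,\rho^2r)}{\rho^2}\,d\rho=\begin{cases}(\sqrt r+\sqrt e)^2,&e\le r,\\ 2(r+e),&e\ge r.\end{cases} \tag{3}$$
The one-step profile $e\,\mathbf 1_{(0,R]}$ has $\Lambda=\Psi(R,e)$, and $\Psi(R,e)\le C$ is equivalent to $e\le E(R)$. Merhav's theorem is thus the one-step case of Theorem 1.

The first corollary answers his question for exponentially small thresholds.

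**Corollary 2.**

(a) *Let $0<R^*<C$. If an achievable profile has $F(R^*)=E(R^*)$, then $F=E(R^*)\mathbf 1_{(0,R^*]}$. In particular, no family of systems is optimal at two different values of $R\in(0,C)$.*

(b) *The least power with which one family attains all the exponents that are optimal at power $S$ is $(2+\pi/4)S$.*

**Corollary 3.** *For every $\alpha>0$, every $d\ge1$ and every norm on $\mathbb R^d$,*
$$\lim_{T\to\infty}-\frac1T\log\inf_{\rm systems}\mathbb E\|\hat\Theta-\Theta\|^\alpha=\begin{cases}\dfrac{\alpha C}{(\sqrt d+\sqrt\alpha)^2},&\alpha\le d,\\[3mm] \dfrac{\alpha C}{2(d+\alpha)},&\alpha\ge d.\end{cases}$$

For example, the mean absolute error of a scalar and the mean-square error of a planar parameter both have exponent exactly $C/4$.

**Corollary 4.** *Let $k$ independent uniform messages have rates $r_j>0$, and put $R_j=r_1+\dots+r_j$. Individual error exponents $E_1\ge\dots\ge E_k>0$ are simultaneously achievable if and only if $\Lambda\big(\sum_jE_j\mathbf 1_{(R_{j-1},R_j]}\big)\le C$.*

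### 1.4 Method and credit

The main work is the converse. We construct a test channel that attenuates each level of resolution by its own factor, and we choose the factors by a fixed-point argument. The change of measure follows Haroutunian [10]. The construction is a multi-level variant of the filtering equation used in stochastic localization [11], and (8) below is a form of Duncan's identity [12].

To reach the straight-line part of the region, we place copies of a subcode in orthogonal subspaces. Weinberger and Merhav [6] used such replication to derive band-limited bounds. We show, using a covariance inequality of Hu [13], that a suitable subcode can be replicated with no loss beyond the union bound.

The reduction from estimation to coding extends those in [1, 14]. The direct part uses an orthogonal tree code, which has the structure of Derrida's generalized random energy model [15], together with Gallager's $\rho$-bound [16].

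## 2. Layered codes

A *$k$-layer code* is a family of vectors $x_u\in\mathbb R^N$ indexed by $u=(u_1,\dots,u_k)\in\mathcal U=[M_1]\times\dots\times[M_k]$. The dimension $N$ is arbitrary. The message $U$ is uniform, and $Y=x_U+G$ with $G$ an independent standard Gaussian vector.

Let $\varepsilon_j$ be the least probability of error in guessing $U_j$ from $(U_{<j},Y)$.

A list of positive pairs $(r_j,E_j)_{j=1}^k$ is *feasible* if, along some sequence $T\to\infty$, there are codes with
$$\max_u\tfrac12|x_u|^2\le\mathcal E:=CT+1,\qquad \log M_j=r_jT+o(T),\qquad \varepsilon_j\le e^{-E_jT+o(T)}.$$
The $E_j$ need not be monotone. Put $R_0=0$, $R_j=r_1+\dots+r_j$, $E_{k+1}=0$, and
$$\gamma(s)=\min_{1\le j\le k+1}(E_j+sR_{j-1}).$$

**Proposition 5 (layered sphere packing).** *Every feasible list satisfies*
$$R_k+E_1+\int_0^\infty\frac{\gamma(\rho^2)}{\rho^2}\,d\rho\le C .$$

**Proposition 6 (replication).** *If a list is feasible and $0<r<E_1$, then it remains feasible when $(r,E_1-r)$ is inserted as a new first layer.*

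These are proved in Sections 3 and 4. Together they give the sharp bound.

**Proposition 7.** *Every feasible list satisfies*
$$R_k+2E_1+\int_0^1\frac{\gamma(\rho^2)}{\rho^2}\,d\rho\le C .$$

*Proof.* Put $r=(E_1-\gamma(1))/2$, so that $0\le r<E_1$. If $r=0$, then $\gamma(s)=E_1$ for $s\ge1$, and the claim is Proposition 5.

Otherwise, insert the layer $(r,E_1-r)$. The function associated with the new list is
$$\tilde\gamma(s)=\min\{E_1-r,\ \gamma(s)+sr\}.$$
The second entry is increasing in $s$ and equals the first at $s=1$. Proposition 5 for the new list therefore reads
$$C\ge (R_k+r)+(E_1-r)+\Big(\int_0^1\frac{\gamma(\rho^2)}{\rho^2}\,d\rho+r\Big)+(E_1-r),$$
which is the claim. ∎

## 3. Proof of Proposition 5

Fix $\delta\in(0,1)$, and take a code from the sequence with $T$ large. No constant below depends on $N$.

### Step 1. The test measure

For $\lambda\in\mathbb R^{\mathcal U}$, let $\pi$ be the probability distribution proportional to $e^{\lambda(u)}$. For a prefix $v$, write $\pi(v)$ for its marginal probability.

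Let $m^j(u)$ be the conditional mean under $\pi$ of the codeword, given the prefix $u_{\le j}$. Thus $m^0$ is the overall mean and $m^k(u)=x_u$. For $\beta\in[0,1]^k$, put
$$\Delta^j=m^j-m^{j-1},\qquad h^j=\sum_{l\le j}\beta_l\Delta^l,\qquad h^0=0 .$$
The $\Delta^j$ are martingale differences under $\pi$. Hence
$$\mathbb E_\pi[h^k\mid u_{\le j}]=h^j,\qquad \sum_j\mathbb E_\pi|\Delta^j|^2\le2\mathcal E,\qquad |\Delta^j|^2\le 8\mathcal E. \tag{4}$$

Let $(W_t)_{0\le t\le1}$ be standard Brownian motion in $\mathbb R^N$, with law $\mathbb W$. The time $t$ is auxiliary and unrelated to $T$. Solve the system
$$d\lambda_t(u)=\langle h^k_t(u),dW_t\rangle-\tfrac12|h^k_t(u)|^2dt,\qquad \lambda_0(u)=-\log|\mathcal U|,$$
where a subscript $t$ means evaluation at $\lambda_t$.

For a prefix $v$ of length $j$, we have $\partial m^j(v)/\partial\lambda(u)=\pi(u\mid v)(x_u-m^j(v))$. The coefficients are therefore bounded and Lipschitz in $(\lambda,\beta)$. So there is a unique strong solution, and it is continuous in $\beta$ in mean square.

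Itô's formula gives $de^{\lambda_t(u)}=e^{\lambda_t(u)}\langle h_t^k(u),dW_t\rangle$. Summing over $u$ and using (4) with $j=0$ shows that $\sum_ue^{\lambda_t(u)}=1$. Summing over the extensions of a prefix $v$ of length $j$ gives $d\pi_t(v)=\pi_t(v)\langle h^j_t(v),dW_t\rangle$. Thus $\pi_t(v)$ is a martingale, and
$$M_1\cdots M_j\,\pi_1(v)=\exp\Big(\int_0^1\langle h^j_t(v),dW_t\rangle-\frac12\int_0^1|h^j_t(v)|^2dt\Big). \tag{5}$$

Define a law for $(U,W)$ by
$$Q(u,dw)=\pi_1(u)\,\mathbb W(dw).$$
Under $Q$, the message $U$ is uniform, $W$ has law $\mathbb W$, and $\pi_t$ is the conditional law of $U$ given $W_{[0,t]}$.

From now on $m^j,\Delta^j,h^j$ are evaluated at $U$, and unmarked integrals run over $[0,1]$. By (5) and Girsanov's theorem,
$$B^j_t=W_t-\int_0^th^j_{t'}\,dt'$$
is a Brownian motion under $Q$, conditionally on $U_{\le j}$. For $l\le j$, the process $\Delta^l$ is adapted and depends on $U$ only through $U_{\le j}$. Hence
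$$\int\langle\Delta^l,dB^j\rangle\ \text{ has mean zero and }L^2(Q)\text{-norm }O(\sqrt T)\qquad(l\le j). \tag{6}$$

### Step 2. The information in each layer

Put
$$\iota_j=\log\big(M_j\,\pi_1(U_j\mid U_{<j})\big),\qquad A_j=\frac12\int|\Delta^j|^2dt .$$
Divide (5) at level $j$ by (5) at level $j-1$. This gives the identity in
$$\iota_j=\beta_j^2A_j+\beta_j\int\langle\Delta^j,dB^j\rangle,\qquad \iota_j\le\log M_j, \tag{7}$$
and the inequality is immediate from the definition. By (4) and (6),
$$I_j(\beta):=\mathbb E_Q\iota_j=\beta_j^2\,\mathbb E_QA_j,\qquad \sum_j\mathbb E_QA_j\le\mathcal E. \tag{8}$$

The function $I_j$ is continuous in $\beta$. Indeed,
$$\mathbb E_QA_j=\frac12\,\mathbb E_{\mathbb W}\int\mathbb E_{\pi_t}|\Delta_t^j|^2dt,$$
and the integrand is a bounded continuous function of $\lambda_t$. Note also that $I_j=\log M_j-H_Q(U_j\mid U_{<j},W)$.

### Step 3. Comparison with the true channel

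For each $j$, define
$$Y^j=B^{j-1}_1+\int m^{j-1}dt,\qquad g^j=\sum_{l\ge j}(1-\beta_l)\Delta^l .$$
The vector $Y^j$ is a function of $(U_{<j},W)$. Since $x_U=m^{j-1}+\sum_{l\ge j}\Delta^l$, it also satisfies
$$Y^j=x_U+B^k_1-\int g^jdt .$$

Define $P^j$ by $dP^j=e^{-L_j}dQ$, where
$$L_j=\frac12\int|g^j|^2dt-\int\langle g^j,dB^k\rangle .$$
Apply Girsanov's theorem conditionally on $U$; the drift $g^j$ is bounded. Under $P^j$, the message is uniform and $Y^j-x_U$ is an independent standard Gaussian vector. So $(U,Y^j)$ has the law of the true channel.

Let $D_j$ be the event that the optimal decoder for layer $j$ errs on the input $(U_{<j},Y^j)$. Then
$$\varepsilon_j=\mathbb E_Q[e^{-L_j}\mathbf 1_{D_j}]. \tag{9}$$
The decoder's output is a function of $(U_{<j},W)$. For large $T$, Fano's inequality therefore gives
$$I_j(\beta)\le(1-\delta)\log M_j\quad\Longrightarrow\quad Q(D_j)\ge\delta-\frac{\log2}{\log M_j}\ge\frac\delta2 . \tag{10}$$

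### Step 4. The choice of $\beta$

Put $\beta_0=0$. Let $\Phi_j(\beta)$ be the point of $[\beta_{j-1},1]$ nearest to
$$\beta_j+(1-\delta)\log M_j-I_j(\beta).$$
The map $\Phi:[0,1]^k\to[0,1]^k$ is continuous, so by Brouwer's theorem it has a fixed point. We use this $\beta$ from now on. It satisfies $\beta_1\le\dots\le\beta_k$, and
$$\beta_j<1\ \Longrightarrow\ I_j\ge(1-\delta)\log M_j, \tag{11}$$
$$\beta_j>\beta_{j-1}\ \Longrightarrow\ I_j\le(1-\delta)\log M_j. \tag{12}$$

Suppose that $\beta_k=1$, and let $j$ be the first index with $\beta_j=1$. Then $L_j=0$, and (9), (10) and (12) give $\varepsilon_j\ge\delta/2$. This is impossible for large $T$, because $E_j>0$.

Thus (11) applies to every $j$. By (8), every $\beta_j$ is positive and
$$(1-\delta)\sum_j\frac{\log M_j}{\beta_j^2}\le\mathcal E. \tag{13}$$
In particular, the $\beta_j$ stay bounded away from zero as $T\to\infty$. The numbers $\rho_j=1/\beta_j-1$ are therefore bounded, and they are nonincreasing in $j$.

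### Step 5. The cost of the change of measure

For $l<p$, the identity $dB^{p-1}-dB^p=\beta_p\Delta^pdt$ gives
$$\beta_p\int\langle\Delta^l,\Delta^p\rangle\,dt=\int\langle\Delta^l,dB^{p-1}\rangle-\int\langle\Delta^l,dB^p\rangle .$$
Both terms on the right are covered by (6). So every cross term in $\int|g^j|^2dt$ has $L^2(Q)$-norm $O(\sqrt T)$.

The diagonal terms contribute $\sum_{l\ge j}(1-\beta_l)^2A_l$ to $L_j$. Using (6) again and (7), we obtain
$$L_j=\sum_{l\ge j}\rho_l^2\,\iota_l+\xi_j,\qquad \|\xi_j\|_{L^2(Q)}=O(\sqrt T).$$

Now $\iota_l\le\log M_l$ always holds, and $Q(\xi_j>T^{3/4})\to0$. By (9), (10) and (12), for large $T$,
$$\beta_j>\beta_{j-1}\quad\Longrightarrow\quad\varepsilon_j\ge\frac\delta4\exp\Big(-\sum_{l\ge j}\rho_l^2\log M_l-T^{3/4}\Big). \tag{14}$$

### Step 6. The limit

Pass to a subsequence along which all the $\rho_j$ converge, and keep the same names for the limits. By (13) and (14),
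$$(1-\delta)\sum_l(1+\rho_l)^2r_l\le C, \tag{15}$$
$$E_j\le\sum_{l\ge j}\rho_l^2r_l\qquad\text{whenever } j=1 \text{ or } \rho_j<\rho_{j-1}. \tag{16}$$
The inequality in (16) is trivial for $j=k+1$.

Given $\rho>0$, let $j$ be the first index with $\rho_j\le\rho$, or $j=k+1$ if there is none. Then (16) applies to $j$, and
$$\gamma(\rho^2)\le E_j+\rho^2R_{j-1}\le\sum_lr_l\min(\rho^2,\rho_l^2).$$
We have $\int_0^\infty\min(\rho^2,\rho_l^2)\rho^{-2}d\rho=2\rho_l$. Using (16) also for $j=1$, we get
$$R_k+E_1+\int_0^\infty\frac{\gamma(\rho^2)}{\rho^2}\,d\rho\le\sum_lr_l(1+\rho_l^2+2\rho_l)\le\frac C{1-\delta}.$$
Let $\delta\to0$. ∎

## 4. Proof of Proposition 6

In this section $G$ and $G'$ are independent standard Gaussian vectors in $\mathbb R^N$.

**Lemma 8 (Hu [13]).** *If $f,g:\mathbb R^N\to\mathbb R$ are convex and Lipschitz, then*
$$\mathbb E[f(G)g(G)]\ge\mathbb Ef(G)\,\mathbb Eg(G)+\langle\mathbb E\nabla f(G),\mathbb E\nabla g(G)\rangle .$$

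*Proof.* By Gaussian smoothing, we may assume that all derivatives of positive order exist and are bounded. Put $G_t=tG+\sqrt{1-t^2}\,G'$ and $H(t)=\mathbb E[f(G)g(G_t)]$. Gaussian integration by parts gives
$$H'(t)=\mathbb E\langle\nabla f(G),\nabla g(G_t)\rangle,\qquad H''(t)=\mathbb E\operatorname{tr}\big(\nabla^2f(G)\nabla^2g(G_t)\big)\ge0.$$
Hence $H(1)\ge H(0)+H'(0)$. ∎

### Step 1. Subcodes

Let $K=\lceil T^3\rceil$, and choose $K$ disjoint subsets of $[M_1]$, each of size $\lfloor M_1/K\rfloor$. Subcode $a$ consists of the words whose first index lies in the $a$-th subset. For large $T$, each subcode contains at least a fraction $1/(2K)$ of all words.

Let $Z_a(y)$ be the average of $\exp(\langle x_u,y\rangle-\frac12|x_u|^2)$ over subcode $a$. This is the output density of the subcode relative to pure noise, so $\mathbb EZ_a(G)=1$. The function $\log Z_a$ is convex and $\sqrt{2\mathcal E}$-Lipschitz.

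For $a\ne b$, the first-layer decoder gives a test between subcodes $a$ and $b$ whose two error probabilities sum to at most $2K\varepsilon_1$. Hence
$$\mathbb E\min\{Z_a(G),Z_b(G)\}\le2K\varepsilon_1 . \tag{17}$$

Put
$$q_a=\mathbb E\min\{Z_a(G),Z_a(G')\},\qquad q=\min_aq_a .$$
We claim that
$$q\le e^{-E_1T+o(T)}. \tag{18}$$

### Step 2. Proof of (18)

We may assume that $q\ge e^{-E_1T}$. For $t,z>0$, let $\phi_t(z)=\max\{\log(z/t),0\}$. Direct integration gives
$$\kappa(z,z'):=\int_0^\infty\phi_t(z)\phi_t(z')\,dt=\min(z,z')\,\big(2+|\log(z/z')|\big).$$
The function $(2+y)e^{-y}$ decreases for $y\ge0$. Splitting according to whether $|\log(z/z')|\le L$, we get, for every $L\ge0$,
$$2\min(z,z')\le\kappa(z,z')\le(2+L)\big[\min(z,z')+e^{-L}(z+z')\big]. \tag{19}$$

Define
$$f_a(t)=\mathbb E\,\phi_t(Z_a(G)),\qquad v_a(t)=\mathbb E\,\nabla(\phi_t\circ Z_a)(G).$$
Norms and inner products of functions of $t$ refer to $L^2((0,\infty),dt)$. By (19),
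$$\|f_a\|^2=\mathbb E\,\kappa(Z_a(G),Z_a(G'))\in[2q_a,\infty).$$
Also $|v_a(t)|\le\sqrt{2\mathcal E}\,\Pr\{Z_a(G)>t\}$ and $\int_0^\infty\Pr\{Z_a(G)>t\}^2dt=q_a$. Therefore $\|v_a\|^2\le\mathcal E\|f_a\|^2$.

Each $\phi_t\circ Z_a$ is convex and Lipschitz. Applying Lemma 8 and integrating in $t$ gives
$$\mathbb E\,\kappa(Z_a(G),Z_b(G))\ge\langle f_a,f_b\rangle+\langle v_a,v_b\rangle .$$
Divide by $\|f_a\|\|f_b\|$, sum over $a\ne b$, and use $\big\|\sum_av_a/\|f_a\|\big\|^2\ge0$. This yields
$$\sum_{a\ne b}\frac{\mathbb E\,\kappa(Z_a(G),Z_b(G))}{\|f_a\|\|f_b\|}\ge\Big\|\sum_a\frac{f_a}{\|f_a\|}\Big\|^2-K(1+\mathcal E). \tag{20}$$

To bound the squared norm from below, we show that all the $f_a$ correlate with one fixed function. Jensen's inequality gives
$$f_a(t)\le\log(1+1/t)\le\min(t^{-1},4t^{-1/4}).$$
Put $\sigma=e^{4E_1T}$. The integral of $f_a^2$ outside $[1/\sigma,\sigma]$ is at most $33e^{-2E_1T}$. For large $T$ this is at most $q$, and $q\le\frac12\|f_a\|^2$.

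Let $w(t)=t^{-1/2}$ on $[1/(4\sigma),\sigma]$ and $w=0$ elsewhere, so that $\|w\|^2=O(T)$. Since $f_a$ is nonincreasing, every $t\in[1/\sigma,\sigma]$ satisfies
$$\langle f_a,w\rangle\ge f_a(t)\int_{t/4}^ty^{-1/2}dy=\sqrt t\,f_a(t).$$
It follows that
$$\tfrac12\|f_a\|^2\le\int_{1/\sigma}^\sigma\big(\sqrt t f_a(t)\big)f_a(t)w(t)\,dt\le\langle f_a,w\rangle^2 .$$

By Cauchy–Schwarz, the squared norm in (20) is at least $K^2/(2\|w\|^2)$. Since $K\ge T^3$, the right side of (20) is at least $K^2/(4\|w\|^2)$ for large $T$. Some pair $a\ne b$ therefore satisfies
$$\mathbb E\,\kappa(Z_a(G),Z_b(G))\ge\frac{\|f_a\|\|f_b\|}{4\|w\|^2}\ge\frac q{2\|w\|^2}.$$
Combining this with (17), and with (19) for $L=E_1T$, gives
$$q\le O(T^2)\,\big(K\varepsilon_1+e^{-E_1T}\big).$$
This proves (18).

### Step 3. The new code

Choose a subcode $a$ with $q_a=q$. Place $M_0=\lceil e^{rT}\rceil$ copies of it in mutually orthogonal copies of $\mathbb R^N$. The new first index selects the copy. Codeword energies are unchanged.

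Decode the new index by maximizing $Z_a$ over the $M_0$ received blocks. A given wrong block scores at least as high as the correct one with probability
$$\mathbb E\big[Z_a(G)\mathbf 1\{Z_a(G')\ge Z_a(G)\}\big]\le q .$$
So the new layer has error probability at most $M_0q\le e^{-(E_1-r)T+o(T)}$.

Given the new index, apply the original decoders to the correct block. Their error probabilities are at most $2K\varepsilon_j$. Since $K$ is polynomial in $T$, the old layers keep their rates and exponents. ∎

## 5. The converse in Theorem 1

**Lemma 9.** *Suppose that (1) holds along a sequence $T\to\infty$, under the average energy constraint. Let $0=R_0<R_1<\dots<R_k$ with $F(R_k)>0$. Then the list $(R_j-R_{j-1},F(R_j))_{j=1}^k$ is feasible.*

*Proof.* **A hierarchical grid.** Put $\tau_j=e^{-R_jT/d}$ and $b_j=\lfloor\tau_{j-1}/(8\tau_j)\rfloor$. Take $T$ so large that every $b_j\ge1$. For $z\in[0,1)^d$ and $u_j\in\{0,\dots,b_j-1\}^d$, set
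$$\theta(z,u)=z+4\sum_{j=1}^k\tau_ju_j\pmod 1 .$$
Each coordinate of $4\tau_lu_l$ lies in $[0,\tau_{l-1}/2]$. So each coordinate of $4\sum_{l>j}\tau_lu_l$ lies in $[0,\tau_j]$.

Suppose that $u$ and $u'$ first differ in layer $j$. Before reduction modulo 1, some coordinate of $\theta(z,u)-\theta(z,u')$ has absolute value between $3\tau_j$ and $5/8$. Since $3\tau_j\le3/8$, after reduction we still have
$$\|\theta(z,u)-\theta(z,u')\|_\infty\ge3\tau_j .$$
Thus, whenever the estimation error is at most $\tau_j$, the grid point nearest to $\hat\Theta$ has the correct first $j$ indices.

**Choice of the shift.** Let $z$ be uniform, so that each $\theta(z,u)$ is uniform. Call $u$ *light* if $\frac12\|x(\theta(z,u))\|^2\le CT+1$.

By Markov's inequality, the expected fraction of light words is at least $\eta=1/(CT+1)$. This fraction is therefore at least $\eta/2$ with probability at least $\eta/2$.

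For each $j$, consider the probability of an error larger than $\tau_j$, averaged over $u$. As a function of $z$, it exceeds $4k/\eta$ times its mean with probability at most $\eta/(4k)$. We can thus fix $z$ so that the light words have density at least $\eta/2$ and none of these $k$ events occurs.

**A regular subtree.** Put $M_j=b_j^d$. Any subset of $\prod_j[M_j]$ of density at least $\eta'$ contains the leaves of a tree in which every node at depth $j-1$ has exactly $\lceil2^{-k}\eta'M_j\rceil$ children. Indeed, the prefixes of length $k-1$ with at least $\eta'M_k/2$ children in the subset have density at least $\eta'/2$. Repeat this argument towards the root, and then discard surplus children.

Apply this to the light words, and relabel the children of each node. The result is a layered code with rates $R_j-R_{j-1}$ and energies at most $CT+1$. It contains at least an inverse-polynomial fraction of the grid, so its error probabilities are at most $e^{-TF(R_j)+o(T)}$.

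Finally, the projection of the observation onto the span of the finitely many waveforms is a sufficient statistic. So the code can be taken in some $\mathbb R^N$. ∎

Now fix a finite $R$ with $0<R<R_F$, and take $R_j=jR/k$. For the list in Lemma 9,
$$\gamma(s)\ge\min\{\gamma_F(s),sR\}-sR/k .$$
Proposition 7 gives
$$R+2F(R/k)+\int_0^1\frac{\min\{\gamma_F(\rho^2),\rho^2R\}}{\rho^2}\,d\rho-\frac Rk\le C .$$
Let $k\to\infty$ and then $R\uparrow R_F$. Since $\gamma_F(s)\le sR_F$, monotone convergence gives $\Lambda(F)\le C$. ∎

## 6. The direct part of Theorem 1

**Proposition 10.** *Let $r_i,e_i>0$ for $1\le i\le m$, with $e_i/r_i$ nonincreasing, and let $\log M_i=r_iT+o(T)$. There is an $m$-layer code with $\frac12|x_u|^2=T\sum_i\Psi(r_i,e_i)$ for all $u$, and a decoder using only $Y$, such that*
$$\max_u\Pr\{\hat U_{\le i}\ne u_{\le i}\mid U=u\}\le\exp\Big(-T\sum_{l\ge i}e_l+o(T)\Big)\qquad(1\le i\le m).$$

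*Proof.* Put
$$a_i=\Psi(r_i,e_i),\qquad\rho_i=\min\{1,\sqrt{e_i/r_i}\},\qquad\beta_i=\frac1{1+\rho_i}.$$
Then $\beta_i$ is nondecreasing, $\rho_i\beta_i=1-\beta_i$, and $(1-\beta_i)a_i-\rho_ir_i=e_i$.

**The code.** View the nonempty prefixes as the nodes of a tree, and assign orthonormal vectors $\varphi_v$ to them. Send
$$x_u=\sum_i\sqrt{2a_iT}\,\varphi_{u_{\le i}}.$$

For a node $v$ at depth $i$, let $\ell_v=\sqrt{2a_iT}\langle Y,\varphi_v\rangle-a_iT$. Given $U=u$, these variables are independent Gaussians of variance $2a_iT$. The mean is $a_iT$ on the transmitted path and $-a_iT$ off it.

Define $c_i$ by $e^{\beta_ic_i}=M_ie^{-\beta_i(1-\beta_i)a_iT}$. Then
$$\mathbb E\,e^{\beta_i(\ell_v-c_i)}=1/M_i\qquad\text{off the path}, \tag{21}$$
$$\mathbb E\,e^{-(1-\beta_i)(\ell_v-c_i)}=M_i^{\rho_i}e^{-(1-\beta_i)a_iT}=e^{-e_iT+o(T)}\qquad\text{on the path}. \tag{22}$$

**The decoder.** Compute scores from the leaves upward:
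$$V_v=\ell_v-c_i+S_v,\qquad S_v=\max\Big\{0,\max_{w\text{ child of }v}V_w\Big\},$$
with $S_v=0$ at the leaves. Then start at the root and repeatedly move to a child of largest score. Note that $\ell_v$ and $S_v$ are independent.

**Nodes off the path.** For such a node at depth $i$, we claim that
$$\mathbb Ee^{\beta_iV_v}\le(m-i+1)/M_i.$$
At the leaves this is (21). For $i<m$, the induction hypothesis and $S_v\ge0$ give
$$\mathbb Ee^{\beta_iS_v}\le\mathbb Ee^{\beta_{i+1}S_v}\le1+\sum_w\mathbb Ee^{\beta_{i+1}V_w}\le m-i+1 .$$
Together with (21), this proves the claim.

**Nodes on the path.** Let $v$ be on the path at depth $i<m$, and let $w$ be its child on the path. Then
$$(1-\beta_i)S_v\ge(1-\beta_{i+1})S_v\ge(1-\beta_{i+1})V_w .$$
By (22) and induction, the node on the path at any depth $i$ satisfies
$$\mathbb Ee^{-(1-\beta_i)V_v}\le\exp\Big(-T\sum_{l\ge i}e_l+o(T)\Big). \tag{23}$$

**The error probability.** A first error at depth $i$ requires a sibling of $v=u_{\le i}$ with score at least $V_v$. The siblings' scores are independent of $V_v$. Given $V_v$, this event has probability at most
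$$\min\{1,me^{-\beta_iV_v}\}\le\big(me^{-\beta_iV_v}\big)^{\rho_i}\le me^{-(1-\beta_i)V_v}.$$
Apply (23) and sum over the possible depths of the first error. ∎

### Step profiles

Let $F=\sum_{j=1}^kE_j\mathbf 1_{(R_{j-1},R_j]}$, with $E_1\ge\dots\ge E_k>E_{k+1}=0$. Take the lower convex hull of the points $(R_{j-1},E_j)$, $1\le j\le k+1$. Write its vertices as $(\bar R_i,\bar E_i)$, $0\le i\le m$. They run from $(0,E_1)$ to $(R_k,0)$.

Put $r_i=\bar R_i-\bar R_{i-1}$ and $e_i=\bar E_{i-1}-\bar E_i$. These numbers are positive, and $e_i/r_i$ is nonincreasing. A linear function with positive coefficients attains its minimum over the points at one of these vertices, so
$$\gamma_F(s)=\min_i(\bar E_i+s\bar R_i)=\sum_i\min(e_i,sr_i).$$
By (2) and (3),
$$\Lambda(F)=\sum_i\Psi(r_i,e_i). \tag{24}$$

Assume $\Lambda(F)\le C$. Partition $[0,1)^d$ successively, dividing each cube at stage $i$ into $M_i=\lceil e^{r_iT/d}\rceil^d$ equal subcubes. Send the indices of $\theta$ with the code of Proposition 10, and let $\hat\Theta$ be the centre of the decoded cell. By (24) the energy constraint holds. A common orthogonal component can be added to make it an equality.

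If the first $i$ indices are correct, the error is at most $e^{-\bar R_iT/d}$. For $R\in(\bar R_{i-1},\bar R_i]$, the exponent is therefore at least
$$\sum_{l\ge i}e_l=\bar E_{i-1}\ge F(R),$$
uniformly in $\theta$.

### General profiles

Let $\Lambda(F)\le C$. Choose nonempty finite sets $\mathcal R_1\subset\mathcal R_2\subset\cdots$ in $\{F>0\}$ whose union is dense in that set and contains all discontinuity points of $F$ in it.

Let $F_n$ be the smallest profile that agrees with $F$ on $\mathcal R_n$. It is a step profile, and $F_n\le F$. Each term of (2) is monotone in the profile, so $\Lambda(F_n)\le C$ and $F_n$ is achievable.

Choose $T_n\uparrow\infty$ so that, for $T\ge T_n$, the system for $F_n$ has excess-error probability at most $e^{-T(F(R)-1/n)}$ for all $\theta$ and all $R\in\mathcal R_n$. Use this system for $T_n\le T<T_{n+1}$. Then (1) holds on $\bigcup_n\mathcal R_n$.

Any other $R$ with $F(R)>0$ is a continuity point of $F$, and is a limit from the right of points $R'$ in this union. The excess-error probability at $R$ is at most that at $R'$. Letting $R'\downarrow R$ gives (1) at $R$. Where $F(R)=0$, (1) is trivial. This completes the proof of Theorem 1. ∎

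## 7. Proofs of the corollaries

**Corollary 2.** (a) Put $F^*=E(R^*)\mathbf 1_{(0,R^*]}$. Then $F\ge F^*$ and $\Lambda(F^*)=\Psi(R^*,E(R^*))=C$. Each of the three terms in (2) is monotone in the profile, and $\Lambda(F)\le C$. So each term has the same value for $F$ and $F^*$. In particular $R_F=R^*$ and $F(0+)=E(R^*)$, which forces $F=F^*$. The last assertion follows because $E$ is positive and strictly decreasing on $(0,C)$.

(b) Take $F=E$, the reliability function for capacity $C$. Then $R_F=C$ and $2F(0+)=C$. For $0<s\le1$, the convex function $E(R)+sR$ is minimized at $R=C/(1+s)^2$, with value $Cs/(1+s)$. Hence
$$\Lambda(E)=2C+C\int_0^1\frac{d\rho}{1+\rho^2}=\Big(2+\frac\pi4\Big)C .$$
By Theorem 1, this is the least capacity at which the profile $E$ is achievable. ∎

**Corollary 3.** All norms on $\mathbb R^d$ are equivalent, so we use $\|\cdot\|_\infty$. Put $s=\alpha/d$.

Suppose that $\mathbb E\|\hat\Theta-\Theta\|_\infty^\alpha\le e^{-\Gamma T}$ along a sequence $T\to\infty$, with $\Gamma>0$. By Markov's inequality, (1) holds along that sequence with $F(R)=\max(\Gamma-sR,0)$. This profile has
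$$R_F=\Gamma/s,\qquad F(0+)=\Gamma,\qquad\gamma_F(\rho^2)=\min(\Gamma,\rho^2\Gamma/s).$$
Thus $\Lambda(F)=\Psi(\Gamma/s,\Gamma)$, and Theorem 1 gives $\Gamma\le sC/\Psi(1,s)$.

Conversely, let $\Gamma=sC/\Psi(1,s)$. The profile $\Gamma\mathbf 1_{(0,\Gamma/s]}$ has $\Lambda=C$, so it is achievable. For the corresponding system,
$$\mathbb E\|\hat\Theta-\Theta\|_\infty^\alpha\le e^{-\Gamma T}+e^{-\Gamma T+o(T)}.$$
The limit therefore exists and equals $sC/\Psi(1,s)$, which is the stated formula. ∎

**Corollary 4.** A decoder that uses only $Y$ is a special case of one that uses $(U_{<j},Y)$. Also $\gamma=\gamma_F$ for the stated step profile. Necessity thus follows from Proposition 7.

For sufficiency, merge the messages between consecutive vertices of the lower convex hull into one layer. Then apply Proposition 10 and (24). ∎

## References

1. N. Merhav, "On optimum parameter modulation–estimation from a large deviations perspective," arXiv:1203.4358, 2012.
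2. A. Mulgund, "Stochastic domination of Gaussian maxima: a resolution of the weak simplex conjecture," arXiv:2607.14087, 2026.
3. D. L. Cohn, *Minimum Mean Square Error Without Coding*, Ph.D. thesis, MIT, 1970.
4. M. V. Burnashev, "A new lower bound for the α-mean error of parameter transmission over the white Gaussian channel," *IEEE Trans. Inform. Theory* 30 (1984), 23–34.
5. M. V. Burnashev, "On minimum attainable mean-square error in transmission of a parameter over a channel with white Gaussian noise," *Problems Inform. Transmission* 21 (1985), 247–257.
6. N. Weinberger and N. Merhav, "Lower bounds on parameter modulation–estimation under bandwidth constraints," arXiv:1606.06576, 2016.
7. S. Borade, B. Nakiboğlu and L. Zheng, "Unequal error protection: an information theoretic perspective," arXiv:0803.2570, 2008.
8. B. Nakiboğlu, S. K. Gorantla, L. Zheng and T. P. Coleman, "Bit-wise unequal error protection for variable length block codes with feedback," arXiv:1101.1934, 2011.
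9. Y. Kaspi and N. Merhav, "Error exponents for broadcast channels with degraded message sets," Technion CCIT Report 734, 2009.
10. E. A. Haroutunian, "Bounds for the exponent of the probability of error for a semicontinuous memoryless channel," *Probl. Peredachi Inf.* 4 (1968).
11. R. Eldan, "Thin shell implies spectral gap up to polylog via a stochastic localization scheme," *Geom. Funct. Anal.* 23 (2013), 532–569.
12. T. E. Duncan, "On the calculation of mutual information," *SIAM J. Appl. Math.* 19 (1970), 215–220.
13. Y. Hu, "Itô–Wiener chaos expansion with exact residual and correlation, variance inequalities," *J. Theoret. Probab.* 10 (1997), 835–848.
14. J. Ziv and M. Zakai, "Some lower bounds on signal parameter estimation," *IEEE Trans. Inform. Theory* 15 (1969), 386–391.
15. B. Derrida, "A generalization of the random energy model which includes correlations between energies," *J. Physique Lett.* 46 (1985), 401–407.
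16. R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.
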